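# Viscous and acoustic heating in the incompressible limit of the Boltzmann equation with large, ill-prepared data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Liu derived the incompressible Navier–Stokes–Fourier system with viscous heating from the hard-sphere Boltzmann equation on the torus, for small data prepared to high order. We remove both assumptions. For data of any size in the Wiener algebra, the Boltzmann solution exists as long as the Navier–Stokes solution is regular. If the specific entropy converges at second order initially, it converges strongly at later times, up to an explicit oscillation and initial layer. The limit is the viscous heating system exactly when the data carry no first-order sound waves. Otherwise an explicit nonnegative heat source and a radiation pressure appear. We also prove an $O(\varepsilon)$ rate, and extend the $L^2$–$L^\infty$ theorem of Guo and Liu to large data and arbitrary order.

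## 1. Introduction and results

### 1.1. Setting

Consider the hard-sphere equation $\varepsilon\partial_tF+v\cdot\nabla F=\varepsilon^{-1}Q(F,F)$ on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, with normalized measure $dx$. Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu(1+\varepsilon f)$. Then
$$\partial_tf+\varepsilon^{-1}v\cdot\nabla f+\varepsilon^{-2}Lf=\varepsilon^{-1}\Gamma(f,f),\qquad f(0)=f^\varepsilon_{\rm in},\tag{1.1}$$
where $\Gamma(f,g)=\frac1{2\mu}[Q(\mu f,\mu g)+Q(\mu g,\mu f)]$ and $L=-2\Gamma(1,\cdot)$.

Write $\langle g\rangle=\int g\mu\,dv$. The orthogonal projection onto $\ker L$ is
$$Pf=m\cdot v+\tfrac15p|v|^2+\tfrac15s(|v|^2-5),\qquad m=\langle vf\rangle,\quad p=\tfrac13\langle|v|^2f\rangle,\quad s=\tfrac12\langle(|v|^2-5)f\rangle .$$
Put $P^\perp=1-P$, $\theta=\frac25(p+s)$ and $\rho=p-\theta$. We write $m[g]$, $\theta[g]$, and so on for the moments of another function $g$. The Leray projection is $\mathbb P$. Set
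$$A=v\otimes v-\tfrac13|v|^2\mathrm{Id},\quad B=\tfrac12(|v|^2-5)v,\quad \tilde A=L^{-1}A,\quad \tilde B=L^{-1}B,$$
$$\eta=\tfrac1{10}\langle A:\tilde A\rangle,\quad \kappa=\tfrac13\langle B\cdot\tilde B\rangle,\quad \chi=\tfrac25\kappa,\quad \mathsf S(m)=\nabla m+\nabla m^T-\tfrac23(\nabla\cdot m)\mathrm{Id}.$$

The limit system of this paper is
$$\begin{aligned}&\partial_tu+u\cdot\nabla u+\nabla(\rho_1+\theta_1+\mathcal P)=\eta\Delta u,\qquad\nabla\cdot u=0,\\&(\partial_t+u\cdot\nabla)(\tfrac32\theta_1-\rho_1)=\kappa\Delta\theta_1+\tfrac\eta2|\nabla u+\nabla u^T|^2+\mathcal H .\end{aligned}\tag{1.2}$$
With $\mathcal P=\mathcal H=0$ this is the viscous heating system. Bardos, Levermore, Ukai and Yang [1] derived it formally, assuming that the odd part of $f$ in $v$ is $O(1)$ and the even part is $O(\varepsilon)$. The unknowns $\rho_1,\theta_1$ are fluctuations of order $\varepsilon^2$ in $F$.

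### 1.2. Previous results

Fix $l>3/2$ and let
$$\|g\|_{(\varepsilon)}=\|\sqrt\mu g\|_{L^2_{x,v}}+\varepsilon^{3/2}\|(1+|v|)^l\sqrt\mu g\|_{L^\infty_{x,v}}.$$
Guo and Liu [17] construct global solutions $f=\sum_{j=1}^6\varepsilon^{j-1}f_j+g$, where the $f_j$ form an odd–even Hilbert expansion. They require fluid data in $H^{16}\times H^{14}$, smallness of the leading data in $H^4$, and $\|g(0)\|_{(\varepsilon)}\le c\varepsilon^{4-\beta}$ with $0<\beta<\frac12$. They prove
$$\|g(t)\|_{(\varepsilon)}\le Ce^{-\lambda t}\big(\|g(0)\|_{(\varepsilon)}+\varepsilon^4\big).\tag{1.3}$$
To my knowledge this is still the best justification of the viscous heating system. The expansions of [7] (finite time) and [15] (small data) also need prepared data.

More is known at first order, where viscous heating is invisible. See [13, 21] for renormalized solutions and [2, 3] for small strong solutions. Gallagher and Tristani [10] treat large strong solutions on the Navier–Stokes lifespan, with ill-prepared data in the whole space (see also [11]) and well-prepared data on the torus. Carrapatoso, Gallagher and Tristani [5] reach $H^{1/2}$ regularity on the torus, again for well-prepared data.

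On the torus, sound waves do not disperse. The averaged system describing them comes from Schochet's method [23]. It was studied by Masmoudi [22] and Danchin [6]. Jiang and Levermore [18, 19] treated the heat-conducting case and related it to the Boltzmann equation.

### 1.3. New results

Let $|g|_0$ be the norm of $L^2(\mu\,dv)$, let $|g|_\pm=|(1+|v|)^{\pm1/2}g|_0$, and let $[k]=\max(1,|k|)$. Following [8], we use the norms
$$\|g\|_{\mathcal A^r}=\sum_{k\in\mathbb Z^3}[k]^r|\hat g(k)|_0,\qquad\|g\|_{\mathcal A^r_q}=\sum_{k\in\mathbb Z^3}[k]^r\|e^{\lambda t}\hat g(t,k)\|_{L^q(I)} .$$
In the second norm, velocity dependence is measured by $|\cdot|_0$ if $q=\infty$ and by $|\cdot|_+$ if $q=1,2$. The absolute constant $\lambda>0$ is fixed in Section 2. Note that $H^n_xL^2_v\subset\mathcal A^r$ for $n>r+\frac32$.

Let $u$ be the Navier–Stokes solution with viscosity $\eta$ and datum $\mathbb Pm[f_{\rm in}]$, and let $T^*$ be its lifespan in $\mathcal A^0$. It is smooth for $0<t<T^*$. **Throughout, $I=[0,T]$ with any $T<T^*$, or $I=[0,\infty)$ if $T^*=\infty$.**

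Let $\Lambda=P\,v\cdot\nabla P$. The group $e^{-\tau\Lambda}$ is unitary on each Fourier mode and solves
$$\partial_\tau m=-\nabla p,\qquad\partial_\tau p=-\tfrac53\nabla\cdot m,\qquad\partial_\tau s=0.\tag{1.4}$$
An overline denotes the mean over $\tau\in\mathbb R$. For $a=Pa$ set
$$H[a]=\tfrac12P^\perp(a^2)-\tilde A:\nabla m[a]-\tilde B\cdot\nabla\theta[a].$$
The averaged system is
$$\partial_tV=\overline{\mathcal N}(V),\qquad V(0)=Pf_{\rm in},\qquad\mathcal N(\tau,V)=-e^{\tau\Lambda}P\big(v\cdot\nabla H[e^{-\tau\Lambda}V]\big).\tag{1.5}$$
Let $\mathbf a(t,\tau)=e^{-\tau\Lambda}V(t)$, with moments $\mathbf m,\mathbf p,\mathbf s$, and let $\mathbf w=(1-\mathbb P)\mathbf m$. For such profiles we write $\mathbf a^\varepsilon(t)=\mathbf a(t,t/\varepsilon)$. The initial layer is $b=e^{-tL/\varepsilon^2}P^\perp f^\varepsilon_{\rm in}$.

**Theorem 1 (large ill-prepared data).** *Let $r\ge0$, and let $f^\varepsilon_{\rm in}\to f_{\rm in}$ in $\mathcal A^r$ with $\int Pf^\varepsilon_{\rm in}dx=0$. Then (1.5) has a unique solution $V\in C(I;\mathcal A^0)$, and $\mathbf m=u+\mathbf w$. For small $\varepsilon$, (1.1) has a unique solution $f\in\mathcal A^r_\infty\cap\mathcal A^r_2$ on $I$, and*
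$$\|f-\mathbf a^\varepsilon-b\|_{\mathcal A^r_\infty}\to0.\tag{1.6}$$

Let $\varrho$ and $\Theta$ be the density and temperature of $F$. The rescaled specific entropy is $S^\varepsilon=\varepsilon^{-2}\log(\Theta^{3/2}/\varrho)$.

**Theorem 2 (main theorem).** *Assume in addition that $\varepsilon^{-1}s[f^\varepsilon_{\rm in}]\to z_{\rm in}$ in $\mathcal A^{r-1}$.*

*(a) In distributions, $\varepsilon^{-2}\log\varrho\to\rho_1$ and $\varepsilon^{-2}\log\Theta\to\theta_1$. The triple $(\rho_1,u,\theta_1)$ solves (1.2) with*
$$\mathcal P=\tfrac12\overline{|\mathbf w|^2}+\tfrac15\overline{\mathbf p^2},\qquad\mathcal H=\tfrac\eta2\overline{|\mathsf S(\mathbf w)|^2}+\tfrac{4\kappa}{15}\overline{(\nabla\cdot\mathbf w)^2}.\tag{1.7}$$
*With $m_{\rm in},p_{\rm in}$ the moments of $f_{\rm in}$, the function $\sigma=\frac32\theta_1-\rho_1$ has initial value*
$$\sigma_{\rm in}=z_{\rm in}-\tfrac12|m_{\rm in}|^2-\tfrac3{10}p_{\rm in}^2+\chi\nabla\cdot m_{\rm in}-\nabla\cdot\langle\tilde Bf_{\rm in}\rangle .\tag{1.8}$$

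*(b) The entropy converges strongly:*
$$\big\|S^\varepsilon-\sigma+\chi\nabla\cdot\mathbf w^\varepsilon-\nabla\cdot\langle\tilde Bb\rangle\big\|_{\mathcal A^{r-1}_\infty}+\big\|S^\varepsilon-\sigma+\chi\nabla\cdot\mathbf w^\varepsilon\big\|_{\mathcal A^r_2}\to0.\tag{1.9}$$

*(c) The limit solves the viscous heating system of [1] if and only if $\nabla\cdot m_{\rm in}=0$ and $p_{\rm in}=0$.*

The extra hypothesis says exactly that $S^\varepsilon(0)$ converges in $\mathcal A^{r-1}$; see (5.7). It holds for all normalized data $g^{\rm odd}+\varepsilon g^{\rm even}$ with $g^{\rm odd},g^{\rm even}\in\mathcal A^r$, of any size. Already for $r=0$, (1.9) gives convergence in $L^2_tL^\infty_x$. The last term of (1.8) is an initial slip in the sense of Grad [14].

**Theorem 3 (rate).** *If $f_{\rm in}\in\mathcal A^{r+6}$ and $\|f^\varepsilon_{\rm in}-f_{\rm in}\|_{\mathcal A^{r+6}}=O(\varepsilon)$, the error in (1.6) is $O(\varepsilon)$. If also $\|\varepsilon^{-1}s[f^\varepsilon_{\rm in}]-z_{\rm in}\|_{\mathcal A^{r+5}}=O(\varepsilon)$, the error in (1.9) is $O(\varepsilon)$.*

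The last theorem is set in the framework of [17]. With $f_j=0$ for $j\le0$, the odd–even hierarchy is
$$\mathcal E_j:=\partial_tf_{j-2}+v\cdot\nabla f_{j-1}+Lf_j-\sum_i\Gamma(f_i,f_{j-i})=0,\qquad f_j(-v)=(-1)^jf_j(v).\tag{1.10}$$
Its free data are the initial values of $y_j=\mathbb Pm[f_j]$ for odd $j$ and of $y_j=s[f_j]$ for even $j$.

**Theorem 4 (Guo–Liu without smallness).** *Let $N\ge3$. Prescribe mean-zero data $y_j(0)\in H^{2(N-j)+5}$ for $1\le j\le N$, divergence-free for odd $j$. Assume that the Navier–Stokes solution with datum $y_1(0)$ is globally regular. Then there are $f_1,\dots,f_N$ solving (1.10) for $j\le N$ with these data, and constants $c,C,\varepsilon_0>0$, with the following property.*

*If $\varepsilon\le\varepsilon_0$, $\int Pg_{\rm in}dx=0$ and $\|g_{\rm in}\|_{(\varepsilon)}\le c\varepsilon^{3/2}$, then (1.1) has a global solution $f=\sum_{j\le N}\varepsilon^{j-1}f_j+g$ with $g(0)=g_{\rm in}$ and*
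$$\|g(t)\|_{(\varepsilon)}\le Ce^{-\lambda t}\big(\|g_{\rm in}\|_{(\varepsilon)}+\varepsilon^{N-1}\big).$$

The case $N=5$ already gives (1.3), since the fifth and sixth terms in [17] are $O(\varepsilon^4e^{-\lambda t})$. It needs $H^{13}$ instead of $H^{16}$, and it admits remainders of size $\varepsilon^{3/2}$ instead of $\varepsilon^{4-\beta}$. Our constants depend on the data and on the Navier–Stokes solution.

In all four theorems, $F(0)\ge0$ implies $F\ge0$ (Section 8). The main new ingredient is the exact identity (5.2), which lets us control the second-order entropy using only first-order bounds.

## 2. Preliminaries

### 2.1. The collision operator

The following facts are classical [4, 12, 16]. The operator $L$ is symmetric, $L$ and $\Gamma$ commute with $O(3)$, and
$$\langle gLg\rangle\ge c|P^\perp g|_+^2,\qquad P\Gamma=0,\qquad|\Gamma(f,g)|_-\le C(|f|_0|g|_++|f|_+|g|_0).\tag{2.1}$$
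With $|g|_{\infty,l}=\sup_v(1+|v|)^l\sqrt\mu|g|$, we have
$$|\Gamma(f,g)|_{\infty,l-1}\le C|f|_{\infty,l}|g|_{\infty,l}.\tag{2.2}$$
Both bilinear bounds also hold for the gain part $\Gamma^+$.

The class $\mathcal S$ of functions with $|g|_{\infty,l}<\infty$ for all $l$ is preserved by $\Gamma$ and $L^{-1}P^\perp$. Moreover $\nabla_v\tilde A,\nabla_v\tilde B\in\mathcal S$. Indeed, write $\sqrt\mu L\mu^{-1/2}=\nu-\mathcal K$. Grad's explicit kernel of $\mathcal K$ has $v$-gradient bounded by $C(1+|v|)|v-v'|^{-2}e^{-|v-v'|^2/16}$. We may therefore differentiate $\nu\sqrt\mu\tilde B=\sqrt\mu B+\mathcal K(\sqrt\mu\tilde B)$, and likewise for $\tilde A$.

For $a,a'\in\ker L$, expanding $\Gamma(e^{ta},e^{ta})=0$ in $t$ and polarizing gives
$$\Gamma(a,a')=\tfrac12L(aa'),\qquad\Gamma(a,a^2)=\tfrac16L(a^3).\tag{2.3}$$

For a solution of (1.1), put $a=Pf$, $h=\varepsilon^{-1}P^\perp f$, $\Pi=\langle Ah\rangle$ and $q=\langle Bh\rangle$. Then $\partial_ta+\varepsilon^{-1}\Lambda a+P(v\cdot\nabla h)=0$, that is,
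$$\partial_tm+\varepsilon^{-1}\nabla p+\nabla\cdot\Pi=0,\quad\partial_tp+\tfrac5{3\varepsilon}\nabla\cdot m+\tfrac23\nabla\cdot q=0,\quad\partial_ts+\nabla\cdot q=0.\tag{2.4}$$
By (2.3),
$$\varepsilon^2\partial_th+Lh=LH[a]+\varepsilon R,\qquad R=\Gamma(a+f,h)-P^\perp(v\cdot\nabla h).\tag{2.5}$$
Gaussian integration and isotropy give
$$\langle AH[a]\rangle=m\otimes m-\tfrac13|m|^2\mathrm{Id}-\eta\mathsf S(m),\qquad\langle BH[a]\rangle=(p+s)m-\chi\nabla(p+s).\tag{2.6}$$

### 2.2. One kinetic Fourier mode

Let $0<\varepsilon\le1$ and $d_k=\min([k],1/\varepsilon)$.

**Lemma 1.** *There are absolute constants $\lambda_0,C>0$ with the following property. Suppose*
$$y'+i\varepsilon^{-1}(k\cdot v)y+\varepsilon^{-2}Ly=\varepsilon^{-1}g_1+g_2,\qquad Pg_1=0,$$
*on an interval starting at $t_0$, with $Py=0$ if $k=0$. Let $E=e^{\lambda_0(t-t_0)}$. Then*
$$N_k(y):=\|E|y|_0\|_{L^\infty}+d_k\|E|Py|_0\|_{L^2}+\varepsilon^{-1}\|E|P^\perp y|_+\|_{L^2}\le C|y(t_0)|_0+C\|E(|g_1|_-+|g_2|_-)\|_{L^2}.$$
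*The same holds with $\lambda_0$ replaced by any number in $[0,\lambda_0]$.*

*Proof.* Solutions exist and are unique by Lions' theorem, since $L$ and $k\cdot v$ are bounded from $|\cdot|_+$ to $|\cdot|_-$. By (2.1),
$$\tfrac d{dt}|y|_0^2+c\varepsilon^{-2}|P^\perp y|_+^2\le C|g_1|_-^2+2|g_2|_-|y|_+ .$$
This settles $k=0$.

For $k\ne0$ we use a compensating function, as in Kawashima [20]. Put $n=k/|k|$, $\xi=|k|/\varepsilon$ and $X=\varepsilon^{-1}|P^\perp y|_++|g_1|_-+|g_2|_-$. Let $m,p,\theta$ be the moments of $y$, and let $y_A=\langle (An)y\rangle$ and $y_B=\langle (B\cdot n)y\rangle$. Up to errors $O((\varepsilon^{-1}+|k|)X)$,
$$m'=-i\xi np,\quad p'=-\tfrac53i\xi\,n\cdot m,\quad\theta'=-\tfrac23i\xi\,n\cdot m,\quad y_A'=-i\xi\big(m+\tfrac13(n\cdot m)n\big),\quad y_B'=-\tfrac52i\xi\theta .$$
Let $\Phi=\operatorname{Im}(y_B\theta^*+y_A\cdot m^*+\frac12(n\cdot m)p^*)$, where $^*$ is complex conjugation. Then $|\Phi|\le C|y|_0^2$ and
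$$\Phi'\le-\tfrac\xi2\big(5|\theta|^2+|m|^2+|p|^2\big)+C(\varepsilon^{-1}+|k|)X|y|_0 .$$
We have $d_k^2/\xi\le1$, $(d_k^2/\xi)(\varepsilon^{-1}+|k|)\le2d_k$ and $d_k|y|_0\le d_k|Py|_0+X$. So for a small fixed $c'>0$, the functional $\Psi=|y|_0^2+c'(d_k^2/\xi)\Phi$ is comparable to $|y|_0^2$ and satisfies
$$\Psi'+c\big(d_k^2|Py|_0^2+\varepsilon^{-2}|P^\perp y|_+^2\big)\le C(|g_1|_-^2+|g_2|_-^2).$$
The dissipation dominates $\Psi$. Multiply by $E^2$ and integrate. ∎

### 2.3. Parabolic estimates

Let $\delta=\frac23\eta+\frac2{15}\kappa$. Fix $\lambda>0$ with $2\lambda\le\min(\lambda_0,\eta,\chi,\delta)$, small enough for (7.1) below. Put
$$Y^r=\mathcal A^{r-1}_\infty\cap\mathcal A^r_2,\qquad Z^r=\mathcal A_1^{r-1}+\mathcal A_2^{r-2}.$$
For $r\ge0$, multiplication is bounded from $\mathcal A^r_{q_1}\times\mathcal A^r_{q_2}$ to $\mathcal A^r_q$ when $1/q=1/q_1+1/q_2$.

Call a bounded family $g^\varepsilon$ *tight* in one of these spaces if
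$$\lim_{K\to\infty}\limsup_{\varepsilon\to0}\|g^\varepsilon-\mathbf 1_{\{|k|\le K,\ t\le K\}}g^\varepsilon\|=0 .$$
Products of tight families are tight. For a tight family, convergence to zero of each Fourier mode on bounded time intervals implies convergence to zero in norm.

Let $\mathcal D$ be a self-adjoint Fourier multiplier with eigenvalues in $\{\eta,\chi,\delta\}$. Put $\mathcal IG=\int_0^te^{(t-t')\mathcal D\Delta}G(t')\,dt'$. In both $\mathcal I$ and $e^{t\mathcal D\Delta}$, the zero Fourier mode is discarded.

**Lemma 2.** *Let $r\ge0$.*

*(a) $\|e^{t\mathcal D\Delta}g\|_{Y^r}\le C\|g\|_{\mathcal A^{r-1}}$ and $\|\mathcal IG\|_{Y^r}\le C\|G\|_{Z^r}$.*

*(b) Let $\mathcal B$ be linear with $|\widehat{\mathcal B\zeta}(t,k)|\le|k|\sum_{k'}|\hat\beta(t,k-k')||\hat\zeta(t,k')|$, where $\|\beta\|_{\mathcal A^r_\infty}\le M$. Then $1-\mathcal I\mathcal B$ is invertible on $Y^r$, and its inverse has norm at most $C(M,r)$.*

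*(c) If $G^\varepsilon$ is tight in $Z^r$ and $\int_0^t\hat G^\varepsilon(t',k)\,dt'\to0$ locally uniformly in $t$ for each $k$, then $\mathcal IG^\varepsilon\to0$ in $Y^r$.*

*Proof.* Part (a) is Young's inequality in time, mode by mode.

For (b), on any subinterval $I'$ we have
$$\|\mathbf 1_{I'}\mathcal B\zeta\|_{\mathcal A_1^{r-1}}\le CM\|e^{-\lambda t}\|_{L^2(I')}\|\mathbf 1_{I'}\zeta\|_{\mathcal A^r_2}.$$
Split $I$ into a number of intervals, depending only on $M$ and $r$, on each of which $\mathcal I\mathcal B$ has norm at most $\frac12$. Then solve successively on these intervals.

For (c), by (a) we may truncate to $|k|\le K$ and $t\le K$. Integration by parts gives uniform convergence on $[0,K]$. After time $K$ the evolution is free. ∎

## 3. The averaged system

Every solution of (1.4) satisfies
$$m\cdot\nabla\cdot\big(m\otimes m-\tfrac13|m|^2\mathrm{Id}\big)+\tfrac25p\,\nabla\cdot(pm)=\nabla\cdot\big[(\tfrac16|m|^2-\tfrac3{10}p^2)m\big]-\partial_\tau\big(\tfrac12p|m|^2+\tfrac7{50}p^3\big),\tag{3.1}$$
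as one sees by expanding both sides.

For a solution with zero spatial mean, write $m=u+w$ with $u=\mathbb Pm$. Then $\overline w=0$ and $\overline p=0$. Averaging the $\tau$-derivatives of $\frac12|m|^2+\frac3{10}p^2$, of $pm$ and of $p\nabla\cdot m$ gives
$$\nabla\cdot\overline{pm}=0,\qquad\overline{m\nabla\cdot m}=-\tfrac3{10}\nabla\overline{p^2},\qquad\overline{p\Delta p}=-\tfrac53\overline{(\nabla\cdot w)^2}.\tag{3.2}$$
Since $w$ is a gradient, it follows that
$$\nabla\cdot\overline{m\otimes m}=u\cdot\nabla u+\nabla\big(\tfrac12\overline{|w|^2}-\tfrac3{10}\overline{p^2}\big).\tag{3.3}$$
Here and below, averaged identities are checked on trigonometric polynomials. They extend by continuity, because each Fourier coefficient is an absolutely convergent multilinear series.

**Lemma 3.** *System (1.5) has a unique solution $V\in C([0,T^*);\mathcal A^0)$, and $\mathbb Pm[V]=u$. If $T^*=\infty$, then $\|V(t)\|_{\mathcal A^0}\to0$. If $s[V]$ or the acoustic part of $V$ vanishes initially, it vanishes for all time.*

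The use of collinear resonances below is the idea of [22, 6].

*Proof.* Write $V=U+W$, with $U\in\ker\Lambda$ and with acoustic part $W\perp\ker\Lambda$. At frequency $k=|k|n$, the unit acoustic eigenvectors are $2^{-1/2}(\pm n\cdot v+\sqrt{5/3}\,|v|^2/5)$, with eigenvalues $\pm i\sqrt{5/3}\,|k|$. By (2.6),
$$\overline{\mathcal N}(V)=\mathcal D\Delta V-\mathcal Q(V,V).$$
Here $\mathcal D$ equals $\eta$ on solenoidal velocities, $\chi$ on $s$, and $\frac12(\frac43\eta+\frac4{15}\kappa)=\delta$ on acoustic modes. The symmetric bilinear map $\mathcal Q$ satisfies
$$|\widehat{\mathcal Q(V,V')}(k)|\le C|k|\sum_{k'}|\hat V(k')||\hat V'(k-k')| .$$
On $[0,T]$ this gives $\|\mathcal Q(V,V')\|_{\mathcal A_2^{-1}}\le CT^{1/2}\|V\|_{\mathcal A^0_\infty}\|V'\|_{\mathcal A^0_\infty}$. Lemma 2(a) yields a local solution in $Y^1$, which continues while $\|V\|_{\mathcal A^0}$ is bounded. It lies in $\mathcal A^2_1$ locally, because $\mathcal Q(V,V)\in\mathcal A_1^0$. It is unique in $C_t\mathcal A^0$, because $e^{t\mathcal D\Delta}:\mathcal A^{-1}\to\mathcal A^0$ has norm $O(t^{-1/2})$.

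By (2.6), (3.2) and (3.3), $\mathbb Pm[V]$ solves the Navier–Stokes equation, and $s=s[V]$ solves $\partial_ts+u\cdot\nabla s=\chi\Delta s$. Using $\|s\|_{\mathcal A^1}^2\le\|s\|_{\mathcal A^0}\|s\|_{\mathcal A^2}$, we get
$$\tfrac d{dt}\|s\|_{\mathcal A^0}+\tfrac\chi2\|s\|_{\mathcal A^2}\le C\|u\|^2_{\mathcal A^0}\|s\|_{\mathcal A^0}.$$

The term $\mathcal Q(U,U)$ has no acoustic part. Integrating and averaging (3.1) gives $(\mathcal Q(W,W),W)_{L^2}=0$. Hence
$$\tfrac d{dt}\|W\|_{L^2}^2+\delta\|\nabla W\|_{L^2}^2\le C\|U\|_{\mathcal A^0}^2\|W\|_{L^2}^2 .$$

In the acoustic part of $\mathcal Q(U,W)$, resonance forces the output frequency and the frequency of $W$ to have the same length. In the acoustic part of $\mathcal Q(W,W)$, it forces $|k|=\pm|k'|\pm|k-k'|$, so the three frequencies are collinear. On any line through the origin, Cauchy–Schwarz gives $\sum|\hat W(k')|\le C\|\nabla W\|_{L^2}$. The $\mathcal A^0$ norm of the acoustic nonlinearity is therefore at most $C(\|U\|_{\mathcal A^0}+\|\nabla W\|_{L^2})\|W\|_{\mathcal A^1}$, and
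$$\tfrac d{dt}\|W\|_{\mathcal A^0}+\tfrac\delta2\|W\|_{\mathcal A^2}\le C\big(\|U\|_{\mathcal A^0}^2+\|\nabla W\|^2_{L^2}\big)\|W\|_{\mathcal A^0}.$$

Applying Gronwall's lemma to the three inequalities in turn proves existence up to $T^*$ and the last assertion. A global regular mean-zero Navier–Stokes solution on the torus decays exponentially in every Sobolev norm, by the energy inequality and small-data theory. If $T^*=\infty$, the same three inequalities then give $\|V(t)\|_{\mathcal A^0}\to0$. ∎

## 4. Proof of Theorem 1

It suffices to work along an arbitrary sequence $\varepsilon\to0$. The data are then precompact in $\mathcal A^r$. Choose $K_j\ge1$ with $K_{j+1}\ge2K_j$ such that the $\mathcal A^r$ tails of all the data over $|k|\ge K_j$ are at most $2^{-j}$. Put $\omega(k)=[k]^r(1+\#\{j:K_j\le|k|\})$. Then
$$\omega(k)/[k]^r\to\infty,\qquad\omega(k+k')\le2^{r+1}(\omega(k)+\omega(k')),\qquad\sup_\varepsilon\sum_k\omega(k)|\hat f^\varepsilon_{\rm in}(k)|_0<\infty .$$

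**Step 1: uniform local theory.** On an interval $I'$ starting at $t_0$, write $N_k(f)=N_k(\hat f(k))$ and $\gamma=\min(1,|I'|^{1/2})+\varepsilon$. Then $\|E|\hat f(k)|_+\|_{L^2}\le C\gamma N_k(f)$. By (2.1),
$$\big\|E|\widehat{\Gamma(f,g)}(k)|_-\big\|_{L^2}\le C\gamma\sum_{k'}N_{k'}(f)N_{k-k'}(g).$$
By Lemma 1, there is $c_0=c_0(r)>0$ such that Picard iteration contracts in the norm $\sum_kN_k$ whenever
$$\gamma\|f(t_0)\|_{\mathcal A^0}\le c_0.\tag{4.1}$$
The inequality for $\omega(k+k')$ makes the weighted estimate linear in the weighted norm. So the iterates, and by Fatou's lemma their limit, satisfy $\sum\omega N_k(f)\le C\sum\omega|\hat f(t_0,k)|_0$.

For any solution in $\mathcal A^0_\infty\cap\mathcal A^0_2$, the sum $\sum N_k(f)$ tends to $\|f(t_0)\|_{\mathcal A^0}$ as $I'$ shrinks. The contraction estimate therefore also gives uniqueness in this class for small $\varepsilon$.

**Step 2: convergence under a uniform bound.** Suppose that the solutions exist on $[0,T]$, with $T<T^*$, and that
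$$\sup_\varepsilon\sum_k\omega(k)N_k(f)<\infty .\tag{4.2}$$
Let $g_<$ be the part of $g$ with $|k|\le1/\varepsilon$, and let $g_>=g-g_<$. The definition of $N_k$ shows that
$$f\text{ is tight in }\mathcal A^r_\infty\cap\mathcal A^r_2,\quad h\text{ is tight in }\mathcal A_2^r,\quad f_<\text{ is tight in }Y^{r+1},\quad\varepsilon^{-1}f_>\to0\text{ in }Y^r.\tag{4.3}$$

By Lemma 1 with $k=0$, a solution of $\varepsilon^2y'+Ly=g$ with $Py=Pg=0$ satisfies
$$\varepsilon\|e^{\lambda t}|y|_0\|_{L^\infty}+\|e^{\lambda t}|y|_+\|_{L^2}\le C\varepsilon|y(0)|_0+C\|e^{\lambda t}|g|_-\|_{L^2}.\tag{4.4}$$
The same lemma with $\varepsilon=1$, followed by rescaling in time, gives
$$|\hat b(t,k)|_0\le Ce^{-\lambda_0t/\varepsilon^2}|\hat f^\varepsilon_{\rm in}(k)|_0,\qquad\|b\|_{\mathcal A_1^r}\le C\varepsilon^2\|f^\varepsilon_{\rm in}\|_{\mathcal A^r}.\tag{4.5}$$

Fix $k$, and let $a_K$ be the truncation of $a$ to frequencies at most $K$. Apply (4.4) to the $k$-th mode of $h-\varepsilon^{-1}b-H[a_K]$. Its initial value is bounded. By (2.5), its source is the $k$-th mode of
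$$\varepsilon R-\varepsilon^2\partial_tH[a_K]+L(H[a]-H[a_K]).$$
Write $\Gamma(a+f,h)=2\Gamma(a,h)+\varepsilon\Gamma(h,h)$, and note that $a$ and $\varepsilon h$ are bounded in $\mathcal A^0_\infty$. Then (2.1) bounds $|\hat R(k)|_-$ in $L^2_t$. By (2.4), each mode of $\varepsilon\partial_ta$ is bounded in $L^2_t$. The first two source terms are thus $O_{k,K}(\varepsilon)$. The third is small for large $K$, uniformly in $\varepsilon$, by (4.2). Hence, for each mode,
$$P^\perp f-b\to0\ \text{ in }L^\infty(0,T;|\cdot|_0),\qquad h-H[a]\to0\ \text{ in }L^1(0,T;|\cdot|_+).\tag{4.6}$$

Let $V_\varepsilon=e^{t\Lambda/\varepsilon}a$. Each mode of $\partial_tV_\varepsilon=-e^{t\Lambda/\varepsilon}P(v\cdot\nabla h)$ is bounded in $L^2_t$. By Arzelà–Ascoli and tightness, a subsequence converges in $\mathcal A^r_\infty$.

By (4.6), $\partial_tV_\varepsilon-\mathcal N(t/\varepsilon,V_\varepsilon)\to0$ in $L^1_t$ for each mode. Each mode of $\mathcal N$ is an absolutely convergent sum of pure oscillations in $\tau$. The Riemann–Lebesgue lemma shows that the limit solves (1.5), so it equals $V$. The whole sequence therefore converges. Together with (4.6), this proves (1.6) on $[0,T]$.

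**Step 3: continuation.** Fix $T<T^*$ and let $M=1+\|f_{\rm in}\|_{\mathcal A^0}+\sup_{[0,T]}\|V\|_{\mathcal A^0}$. Divide $[0,T]$ into intervals of length at most $(c_0/2M)^2$. For small $\varepsilon$, (4.1) holds on the first interval. By Step 2 and (4.5), $\|f\|_{\mathcal A^0}\le M$ at its right endpoint, so (4.1) holds on the next interval. After finitely many steps we have (4.2) and (1.6) on $[0,T]$.

If $T^*=\infty$, choose $T>0$ with $\|V(T)\|_{\mathcal A^0}<c_0/2$. Then (4.1) holds on $[T,\infty)$ for small $\varepsilon$. So (4.2) holds on $[0,\infty)$, and so does (4.3), because $\lambda<\lambda_0$.

In either case, Fatou's lemma in (4.2) shows that $V\in Y^{r+1}$ and that $\mathbf a^\varepsilon$ is tight there. This proves (1.6) on $I$, and also
$$a_<-\mathbf a^\varepsilon\to0\quad\text{in }Y^{r+1}.\tag{4.7}$$
∎

## 5. Proof of Theorem 2

Now $s[f_{\rm in}]=0$, so $\mathbf s=0$ by Lemma 3. Put $z=s/\varepsilon$.

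### 5.1. An exact equation without singular terms

Pair (2.5) with $\tilde B$ and use (2.6). With $J=\langle\tilde BR\rangle$,
$$q=(p+s)m-\chi\nabla(p+s)+\varepsilon J-\varepsilon\partial_t\langle\tilde Bf\rangle .$$
The last equation of (2.4) becomes
$$\partial_t\big(z-\nabla\cdot\langle\tilde Bf\rangle\big)+\nabla\cdot(zm)-\chi\Delta z=-\varepsilon^{-1}\nabla\cdot(pm)+\chi\varepsilon^{-1}\Delta p-\nabla\cdot J.\tag{5.1}$$
Both singular terms are time derivatives, up to bounded terms. Indeed, with $e=\frac12|m_<|^2+\frac3{10}p_<^2$, (2.4) gives
$$-\varepsilon^{-1}\nabla\cdot(p_<m_<)=\partial_te+m_<\cdot\nabla\cdot\Pi_<+\tfrac25p_<\nabla\cdot q_<,\qquad\varepsilon^{-1}\Delta p=-\partial_t\nabla\cdot m-\nabla^2:\Pi .$$
Define
$$\psi=e-\chi\nabla\cdot m_<+\nabla\cdot\langle\tilde Bf_<\rangle,\qquad\Sigma=z-\psi .$$
On the modes $|k|\le1/\varepsilon$ we obtain
$$\partial_t\Sigma+\nabla\cdot(\Sigma m)-\chi\Delta\Sigma=G_\varepsilon,\tag{5.2}$$
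where
$$G_\varepsilon=\chi\Delta\psi-\nabla\cdot(\psi m)+m_<\cdot\nabla\cdot\Pi_<+\tfrac25p_<\nabla\cdot q_<-\chi\nabla^2:\Pi-\nabla\cdot J-\varepsilon^{-1}\nabla\cdot(pm-p_<m_<).$$

By (4.3), $\psi$ is tight in $Y^r$ and $\Sigma_>\to0$ in $Y^r$. Also $\Sigma(0)\to\sigma_{\rm in}$ in $\mathcal A^{r-1}$.

The family $G_\varepsilon$ is tight in $Z^r$, as we check term by term using (4.3).

- The terms $\Delta\psi$, $\nabla^2:\Pi$ and $\nabla\cdot\langle\tilde B\,v\cdot\nabla h\rangle$ are tight in $\mathcal A_2^{r-2}$.
- The products $\psi m$ and $\langle\tilde B\,\Gamma(a+f,h)\rangle$ are tight in $\mathcal A^r_1$.
- We have $m_<\cdot\nabla\cdot\Pi_<=\nabla\cdot(\Pi_<m_<)-\Pi_<:\nabla m_<$, and both products are tight in $\mathcal A_1^r$. The term $p_<\nabla\cdot q_<$ is treated in the same way.
- The last term tends to zero in $\mathcal A_1^{r-1}$, because $\varepsilon^{-1}f_>\to0$ in $\mathcal A^r_2$.

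For $a\in\ker L$, set $J[a]=\langle\tilde B(2\Gamma(a,H[a])-v\cdot\nabla H[a])\rangle$. Define the profile
$$\mathbf G=\chi\Delta\boldsymbol\psi-\nabla\cdot(\boldsymbol\psi\mathbf m)+\mathbf m\cdot\nabla\cdot\boldsymbol\Pi+\tfrac25\mathbf p\nabla\cdot\mathbf q-\chi\nabla^2:\boldsymbol\Pi-\nabla\cdot J[\mathbf a],$$
where $\boldsymbol\psi=\frac12|\mathbf m|^2+\frac3{10}\mathbf p^2-\chi\nabla\cdot\mathbf m$, $\boldsymbol\Pi=\langle AH[\mathbf a]\rangle$ and $\mathbf q=\langle BH[\mathbf a]\rangle$. Since $V\in Y^{r+1}$, the same estimates apply to $\mathbf G$. In particular $\overline{\mathbf G}\in Z^r$.

Each mode of $G_\varepsilon-\mathbf G^\varepsilon$ tends to zero in $L^1$ on bounded time intervals. To see this, use tightness to truncate every factor to finitely many modes. The terms containing $\varepsilon\Gamma(h,h)$ or $\langle\tilde Bf\rangle=\varepsilon\langle\tilde Bh\rangle$ are then $O(\varepsilon)$ in $L^1_t$. Every other term is a product of modes of $a$ with at most one mode of $h$, so (1.6) and (4.6) apply.

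The Riemann–Lebesgue lemma now gives, for every $k$ and locally uniformly in $t$,
$$\int_0^t\big(\hat G_\varepsilon-\widehat{\overline{\mathbf G}}\big)(t',k)\,dt'\to0 .\tag{5.3}$$

### 5.2. Strong convergence

Since $\int z\,dx=0$, we have $\int\Sigma\,dx=-\int e\,dx$. This converges in $Y^r$ to $-\frac12\|V(t)\|_{L^2}^2$, because $|a|_0^2=|m|^2+\frac35p^2+\frac25s^2$ and $e^{-\tau\Lambda}$ is unitary.

Using Lemma 2(b) with $\mathcal D=\chi$, define $\sigma\in Y^r$ by
$$\sigma=-\tfrac12\|V\|_{L^2}^2+e^{\chi t\Delta}\sigma_{\rm in}+\mathcal I\big[\overline{\mathbf G}-\nabla\cdot(\sigma u)\big].$$
By (5.2), the difference $\zeta=\Sigma-\sigma$ satisfies
$$\zeta+\mathcal I[\nabla\cdot(\zeta m)]_<=\zeta_>+\int\zeta\,dx+e^{\chi t\Delta}\zeta_<(0)+\mathcal I\big[G_\varepsilon-\overline{\mathbf G}-\nabla\cdot(\sigma(m-u))\big]_< .\tag{5.4}$$
The first three terms on the right tend to zero in $Y^r$. The fourth does so by Lemma 2(c). Here we use (5.3), the relation $m-u=\mathbf w^\varepsilon+o(1)$, and the Riemann–Lebesgue lemma for $\sigma\mathbf w^\varepsilon$. Lemma 2(b) gives $\zeta\to0$ in $Y^r$.

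Passing to the limit in the zero mode of (5.2) as well, we find
$$\partial_t\sigma+u\cdot\nabla\sigma-\chi\Delta\sigma=\overline{\mathbf G},\qquad\sigma(0)=\sigma_{\rm in}.\tag{5.5}$$

We have $\varrho=1+\varepsilon\rho$ and $\varrho\Theta=1+\varepsilon p-\varepsilon^2|m|^2/(3\varrho)$. Expanding the logarithms in the Banach algebra $\mathcal A^r_\infty\cap\mathcal A^r_2$ gives
$$\varepsilon^{-2}\log(\varrho\Theta)=\varepsilon^{-1}p-\tfrac13|m|^2-\tfrac12p^2+O(\varepsilon),\tag{5.6}$$
$$S^\varepsilon=z-\tfrac12|m|^2-\tfrac3{10}p^2-\tfrac35ps+\tfrac15s^2+O(\varepsilon).\tag{5.7}$$
Since $s\to0$ in that algebra,
$$S^\varepsilon=\Sigma-\chi\nabla\cdot m_<+\nabla\cdot\langle\tilde Bf_<\rangle+o(1)\quad\text{in }Y^r .$$
By (4.7), $\nabla\cdot m_<-\nabla\cdot\mathbf w^\varepsilon\to0$ in $Y^r$. By (1.6), $\nabla\cdot\langle\tilde B(f_<-b)\rangle\to0$ in $\mathcal A^{r-1}_\infty$. Finally, $\nabla\cdot\langle\tilde Bf_<\rangle\to0$ in $\mathcal A^r_2$, because it is tight there and each mode is $O(\varepsilon)$. This proves (1.9).

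### 5.3. Computing the source

**Lemma 4.** *If $a=m\cdot v+\frac15p|v|^2$, then*
$$J[a]=-\big(\tfrac13|m|^2+\tfrac35p^2\big)m-\eta\mathsf S(m)m-\tfrac53\chi\,m\nabla\cdot m+\tfrac56\chi\nabla|m|^2+J_1,$$
*where $\nabla\cdot J_1$ is a constant multiple of $\Delta\nabla\cdot m$.*

*Proof.* We separate the terms by their degree in $(m,p)$.

*Linear part.* By parity it is $J_1=\langle\tilde B\,v\cdot\nabla(\tilde A:\nabla m)\rangle$. The tensor $\langle\tilde B\otimes v\otimes\tilde A\rangle$ is isotropic, which gives the claim about $\nabla\cdot J_1$.

*Cubic part.* The moments $\langle|v|^{2j}\rangle=3,15,105,945$ for $j=1,\dots,4$ give
$$m[a^2]=2pm,\qquad\theta[a^2]=\tfrac23|m|^2+\tfrac45p^2,$$
$$\langle Ba^3\rangle=\big(3|m|^2+\tfrac{42}5p^2\big)m,\qquad\langle Ba\,P(a^2)\rangle=\big(\tfrac53|m|^2+4p^2\big)m .$$
By (2.3), the cubic part is
$$\langle\tilde B\,\Gamma(a,P^\perp (a^2))\rangle=\tfrac16\langle Ba^3\rangle-\tfrac12\langle Ba\,P(a^2)\rangle=-\big(\tfrac13|m|^2+\tfrac35p^2\big)m .$$

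*Quadratic part.* It equals
$$-2\big\langle\tilde B\,\Gamma\big(a,\tilde A:\nabla m+\tfrac25\tilde B\cdot\nabla p\big)\big\rangle-\langle\tilde B\,a\,v\cdot\nabla a\rangle+\tfrac\kappa2\nabla\theta[a^2].\tag{5.8}$$
The mixed terms in $m$ and $p$ vanish by parity.

The operator $Q$ commutes with velocity translations. For $F_\alpha(v)=\alpha^3F(\alpha v)$, it satisfies $Q(F_\alpha,G_\alpha)=\alpha^{-1}Q(F,G)_\alpha$. Put $D_i=\partial_{v_i}-v_i$ and $D_0=v\cdot\nabla_v+3-|v|^2$. Differentiating these two symmetries, with one argument equal to $\mu$, gives
$$2\Gamma(v_i,g)=D_iLg-LD_ig,\qquad2\Gamma(|v|^2,g)=(D_0-4)Lg-LD_0g .$$
By Section 2.1 these identities apply to $g=\tilde A$ and $g=\tilde B$.

The adjoints of $D_i$ and $D_0$ are $-\partial_{v_i}$ and $-v\cdot\nabla_v$. Modulo $\ker L$ we have $\partial_{v_i}A\equiv0$, $\partial_{v_i}B_j\equiv A_{ij}$, $v\cdot\nabla_vB\equiv3B$ and $D_0B\equiv11B-\frac12v|v|^4$. Therefore
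$$2\langle\tilde B_j\Gamma(v_i,\tilde A)\rangle=\langle A_{ij}\tilde A\rangle-\langle\tilde B_jv_iA\rangle,\qquad2\langle\tilde B_j\Gamma(|v|^2,\tilde B_i)\rangle=10\kappa\delta_{ij}-\tfrac12\langle\tilde B_jv_i|v|^4\rangle .$$
The first of these is due to [1].

Insert them in (5.8) and use $\langle\tilde B_jv_i|v|^2\rangle=2\kappa\delta_{ij}$. Among the terms quadratic in $m$, those containing $\langle\tilde B\otimes v\otimes v\otimes v\rangle$ cancel. What remains is
$$-\eta\mathsf S(m)m-\tfrac23\kappa\,m\nabla\cdot m+\tfrac\kappa3\nabla|m|^2.$$
Among the terms quadratic in $p$, those containing $\langle\tilde B_jv_i|v|^4\rangle$ cancel. What remains is $-\frac45\kappa p\nabla p+\frac25\kappa\nabla p^2=0$. Since $\kappa=\frac52\chi$, the lemma follows. ∎

Now insert Lemma 4 and (2.6) in $\mathbf G$. The linear part is a multiple of $\Delta\nabla\cdot\mathbf w$ and has mean zero. By (3.1), the cubic part is $-\partial_\tau(\frac12\mathbf p|\mathbf m|^2+\frac7{50}\mathbf p^3)$, which also has mean zero.

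In the quadratic part, the coefficient of $\Delta|\mathbf m|^2$ is $\chi(\frac12+\frac13-\frac56)=0$. The remaining terms are
$$\tfrac\eta2|\mathsf S(\mathbf m)|^2+\chi\Big[\tfrac3{10}\Delta\mathbf p^2+\tfrac83\nabla\cdot(\mathbf m\nabla\cdot\mathbf m)-\tfrac25\mathbf p\Delta\mathbf p-\nabla^2:(\mathbf m\otimes\mathbf m)\Big].$$
Averaging with (3.2) gives
$$\overline{\mathbf G}=\tfrac\eta2|\mathsf S(u)|^2+\mathcal H-\chi\big[\nabla^2:\overline{\mathbf m\otimes\mathbf m}+\tfrac12\Delta\overline{\mathbf p^2}\big].\tag{5.9}$$

### 5.4. The pressure, and the end of the proof

We have $\int p\,dx=0$ and $\varepsilon^{-1}\nabla p=-\partial_tm-\nabla\cdot\Pi$. In distributions, $m\to u$ and $\Pi\to\overline{\boldsymbol\Pi}$. By (5.6), $\varepsilon^{-2}\log(\varrho\Theta)$ therefore converges to a distribution $\varpi$ satisfying
$$\nabla\varpi=-\partial_tu+\eta\Delta u-\nabla\cdot\overline{\mathbf m\otimes\mathbf m}-\tfrac12\nabla\overline{\mathbf p^2}.\tag{5.10}$$
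By (1.9), $S^\varepsilon\to\sigma$ in distributions. So the limits $\rho_1,\theta_1$ exist, with $\rho_1+\theta_1=\varpi$ and $\frac32\theta_1-\rho_1=\sigma$.

Equations (5.10) and (3.3) give the momentum equation in (1.2). The divergence of (5.10) shows that the bracket in (5.9) equals $-\Delta\varpi$. Since $\chi(\sigma+\varpi)=\kappa\theta_1$, equation (5.5) is the second equation of (1.2). This proves (a) and (b).

If $\nabla\cdot m_{\rm in}=0$ and $p_{\rm in}=0$, then $W\equiv0$ by Lemma 3, so $\mathcal P=\mathcal H=0$. Otherwise $W(t)\ne0$ for small $t$. Then $\int\overline{(\nabla\cdot\mathbf w)^2}dx>0$ at these times, so $\mathcal H\not\equiv0$. This proves (c). ∎

## 6. Proof of Theorem 3

The bounds of Section 4 now hold at the level $r'=r+6$. Under the second hypothesis, so do those of Section 5.

**Small divisors.** Every $\tau$-frequency in $\mathcal N$ or $\mathbf G$ has the form $\sqrt{5/3}\,(\pm x_1\pm x_2\pm x_3)$, where $x_i\ge0$ and $x_i^2\in\mathbb Z$. The product of the four numbers $x_1\pm x_2\pm x_3$ is an integer. If it is nonzero, each factor has modulus at least $(x_1+x_2+x_3)^{-3}$. If it is zero, one $x_i$ is the sum of the other two, and each factor is $0$ or $\pm2x_j$. So every nonzero frequency has modulus at least $(x_1+x_2+x_3)^{-3}$.

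**Integration by parts.** If $\mathbf O=\partial_\tau\mathbf M$, then $\mathbf O^\varepsilon=\varepsilon\partial_t(\mathbf M^\varepsilon)-\varepsilon(\partial_t\mathbf M)^\varepsilon$. On nonzero modes, $\mathcal I\partial_tg=g-e^{t\mathcal D\Delta}g(0)+\mathcal I\mathcal D\Delta g$. Lemma 2(a) therefore gives
$$\|\mathcal I\mathbf O^\varepsilon\|_{Y^j}\le C\varepsilon\big(\|\mathbf M^\varepsilon\|_{Y^j}+\|(\partial_t\mathbf M)^\varepsilon\|_{Z^j}\big).\tag{6.1}$$

**First order.** The functions $\varepsilon\partial_ta$ and $\partial_tV_\varepsilon$ are bounded in $\mathcal A_2^{r'-1}$. So is $R$, measured in $|\cdot|_-$. We can therefore apply (4.4) without truncating $a$, and obtain
$$\|h-\varepsilon^{-1}b-H[a]\|_{\mathcal A_2^{r'-2}}+\|P^\perp f-b\|_{\mathcal A_\infty^{r'-2}}\le C\varepsilon .\tag{6.2}$$
With (4.5), this gives $\partial_tV_\varepsilon=\mathcal N(t/\varepsilon,V_\varepsilon)+O(\varepsilon)$ in $Z^{r+1}$.

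Take $\mathbf O=(\mathcal N-\overline{\mathcal N})(\tau,V_\varepsilon(t))$. Its termwise primitive is a polynomial in $V_\varepsilon$ whose symbols grow at most like the fourth power of the largest spatial frequency. So $\mathbf M^\varepsilon$ is bounded in $\mathcal A_\infty^{r+2}\cap\mathcal A_2^{r+2}$, and $(\partial_t\mathbf M)^\varepsilon$ is bounded in $\mathcal A_2^{r+1}$. By (6.1),
$$V_\varepsilon-V+\mathcal I\mathcal Q(V_\varepsilon+V,V_\varepsilon-V)=O(\varepsilon)\quad\text{in }Y^{r+1}.$$
Lemma 2(b) gives
$$\|a-\mathbf a^\varepsilon\|_{Y^{r+1}}\le C\varepsilon .\tag{6.3}$$
Together with (6.2), this proves the first claim.

**Second order.** By (6.2) and (6.3), $h-H[\mathbf a]^\varepsilon-\varepsilon^{-1}b=O(\varepsilon)$ in $\mathcal A_2^r$. By (4.5), $\varepsilon^{-1}b=O(\varepsilon)$ in $\mathcal A_1^{r'}$, and it is multiplied only by factors bounded in $\mathcal A_\infty^{r+1}$. The terms containing $\varepsilon\Gamma(h,h)$ or $\varepsilon\langle\tilde Bh\rangle$ are $O(\varepsilon)$ directly. The high-frequency parts $\varepsilon^{-1}f_>$, $\Sigma_>$ and $\sigma_>$ are $O(\varepsilon^6)$ in $Y^r$.

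It follows that $G_\varepsilon-\mathbf G^\varepsilon=O(\varepsilon)$ in $Z^r$. The right side of (5.4) therefore equals $\mathcal I\mathbf O^\varepsilon_<+O(\varepsilon)$ in $Y^r$, where now
$$\mathbf O=\mathbf G-\overline{\mathbf G}-\nabla\cdot(\sigma\mathbf w).$$
The nonlinear terms contain at most two derivatives, so the termwise primitive of $\mathbf O$ loses at most five. We have $V\in Y^{r'+1}$, $\partial_tV\in\mathcal A_2^{r'-1}$, $\sigma\in Y^{r'}$ and $\partial_t\sigma\in Z^{r'}$. So (6.1) applies with $j=r$, and Lemma 2(b) gives $\|\zeta\|_{Y^r}\le C\varepsilon$. The remaining errors in Section 5.2 are $O(\varepsilon)$ by (6.2) and (6.3). ∎

## 7. Proof of Theorem 4

### 7.1. The coefficients

Let $\mathcal X^n$ consist of the functions with $e^{\lambda t}\partial_t^ig\in L^2(\mathbb R_+;H^{2+2(n-i)})$ for $0\le i\le n$. For functions of $v$ as well, we mean finite sums of such functions multiplied by elements of $\mathcal S$.

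For $n\ge1$, the trace theorem gives $e^{\lambda t}\partial_t^ig\in L^\infty_tH^{1+2(n-i)}$ for $i<n$. Consequently $\mathcal X^n$ is closed under products of the coefficient functions. The operators $\partial_t$, $\nabla$ and $\nabla^2$ map $\mathcal X^n$ to $\mathcal X^{n-1}$.

The global Navier–Stokes solution $u$ with datum $y_1(0)\in H^{2N+3}$ belongs to $\mathcal X^{N+1}$, since $\lambda<\eta$. Put $f_1=u\cdot v$. Let $P_0$ be the projection onto $\ker\Lambda$ within the range of $P$, and let $P_1=P-P_0$.

Let $2\le j\le N$, and suppose that $f_i\in\mathcal X^{N+2-i}$ is known for $i<j$. We construct $f_j$ in three steps.

1. The equation $P^\perp\mathcal E_j=0$ determines $P^\perp f_j\in\mathcal X^{N+2-j}$.
2. The equation $P_1\mathcal E_{j+1}=0$ determines $P_1f_j=-\Lambda^{-1}P_1(\partial_tf_{j-1}+v\cdot\nabla P^\perp f_j)\in\mathcal X^{N+2-j}$.
3. The equation $P_0\mathcal E_{j+2}=0$ reads $\partial_tP_0f_j+P_0(v\cdot\nabla P^\perp f_{j+1})=0$. In it we substitute the formula for $P^\perp f_{j+1}$ given by $P^\perp\mathcal E_{j+1}=0$.

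The operators $L$, $\Gamma$, $P_0$ and $P_1$ respect parity in $v$, while $\Lambda$ and $v\cdot\nabla$ reverse it. We may therefore take $f_j$ of parity $(-1)^j$. By (2.3) and (2.6), the third step becomes
$$\partial_ty_j+\nabla\cdot(uy_j)-\chi\Delta y_j=G_j\quad(j\text{ even}),$$
$$\partial_ty_j+\mathbb P\nabla\cdot(u\otimes y_j+y_j\otimes u)-\eta\Delta y_j=G_j\quad(j\text{ odd}).$$
The source $G_j\in\mathcal X^{N+1-j}$ is known and has mean zero.

These equations are linear, and $\|u\|^2_{H^{2N+3}}$ is integrable in time. The energy estimate in $H^{2(N-j)+5}$ and Gronwall's lemma give $e^{\lambda t}y_j\in L^2_tH^{2(N-j)+6}$, with no smallness assumption. Time derivatives are read off from the equation. Thus $f_j\in\mathcal X^{N+2-j}$.

Now set $f_j=0$ for $j>N$ and $f_{\rm app}=\sum_j\varepsilon^{j-1}f_j$. Then $\mathcal E_j=0$ for $j\le N$, and $P\mathcal E_{N+1}=0$. The residual of $f_{\rm app}$ in (1.1) is
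$$\sum_{j>N}\varepsilon^{j-3}\mathcal E_j=\varepsilon^{N-1}(\varepsilon^{-1}r_1+r_2),\qquad Pr_1=0,\quad\int Pr_2\,dx=0,$$
with $r_1,r_2$ bounded in $\mathcal X^1$.

### 7.2. The remainder

Let $\mathcal L_\varepsilon$ be the linear operator on the left of (1.1). We use the linear estimate [17, Proposition 5.1], which follows the method of [16, 9]. It states that if $\mathcal L_\varepsilon g=\varepsilon^{-1}G$, then for small $\lambda>0$,
$$\varepsilon^{3/2}\sup_{t,x}e^{\lambda t}|g|_{\infty,l}\le C\Big(\varepsilon^{3/2}\sup_x|g(0)|_{\infty,l}+\varepsilon^{5/2}\sup_{t,x}e^{\lambda t}|G|_{\infty,l-1}+\sup_te^{\lambda t}\|\sqrt\mu g\|_{L^2}\Big).\tag{7.1}$$
Define
$$\|g\|_*=\sup_te^{\lambda t}\|g\|_{(\varepsilon)}+\big\|e^{\lambda t}(|Pg|_0+\varepsilon^{-1}|P^\perp g|_+)\big\|_{L^2_{t,x}},$$
$$\|G\|_{**}=\|e^{\lambda t}|G|_-\|_{L^2_{t,x}}+\varepsilon^{5/2}\sup_{t,x}e^{\lambda t}|G|_{\infty,l-1}.$$
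Suppose $\mathcal L_\varepsilon g=\varepsilon^{-1}G+G'$, with $PG=0$ and $\int Pg\,dx=0$. Lemma 1, Plancherel's theorem and (7.1) give
$$\|g\|_*\le C\big(\|g(0)\|_{(\varepsilon)}+\|G\|_{**}+\|G'\|_{**}\big).\tag{7.2}$$

The remainder must solve
$$\mathcal L_\varepsilon g-2\varepsilon^{-1}\Gamma(f_{\rm app},g)=\varepsilon^{-1}\big(\Gamma(g,g)-\varepsilon^{N-1}r_1\big)-\varepsilon^{N-1}r_2 .$$
We have $|f_{\rm app}|_++|f_{\rm app}|_{\infty,l}\le Ce^{-\lambda t}$. Since $l>\frac32$, we also have $|g|_0\le C|g|_{\infty,l}$. Splitting $g=Pg+P^\perp g$ and using (2.1) and (2.2), we find
$$\|\mathbf 1_{I'}\Gamma(f_{\rm app},g)\|_{**}\le C\big(\varepsilon+\|e^{-\lambda t}\|_{L^2(I')}\big)\|\mathbf 1_{I'}g\|_*,\qquad\|\Gamma(g,g')\|_{**}\le C\varepsilon^{-3/2}\|g\|_*\|g'\|_* .$$

For small $\varepsilon$, split $\mathbb R_+$ into finitely many intervals, independent of $\varepsilon$, on which the first constant is small. Solving successively shows that (7.2) also holds for $\mathcal L_\varepsilon-2\varepsilon^{-1}\Gamma(f_{\rm app},\cdot)$, with a constant independent of $\varepsilon$.

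The remainder equation is thus a fixed point problem for a quadratic map $\mathcal T$ with
$$\|\mathcal Tg\|_*\le C\big(\|g_{\rm in}\|_{(\varepsilon)}+\varepsilon^{N-1}+\varepsilon^{-3/2}\|g\|_*^2\big),$$
and with the corresponding Lipschitz bound. Since $N-1>\frac32$, the map $\mathcal T$ is a contraction on a ball of radius $c'\varepsilon^{3/2}$ when $c'$, $c$ and $\varepsilon_0$ are small. Its unique fixed point in that ball satisfies the stated estimate. ∎

## 8. Nonnegativity

Let $\phi=\max(-F,0)/\mu$, so that $0\le\phi\le\varepsilon|f|$. For all our solutions, $\varepsilon\sup_{t,x}|f|_0$ is small. The collision frequency of $F$ is therefore at least $c(1+|v|)$, and
$$\varepsilon^2\partial_t\phi+\varepsilon v\cdot\nabla\phi+c(1+|v|)\phi\le2\Gamma^+(1,\phi)+2\varepsilon\Gamma^+(|f|,\phi).$$
The operator $\Gamma^+(1,\cdot)$ is bounded for the norms $|\cdot|_0$ and $|\cdot|_{\infty,l}$ [12]. Suppose $\phi(0)=0$.

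In the setting of Theorems 1–3, multiply by $\mu\phi$, integrate, and use (2.1). Since $\sup_x|f|_+\in L^2_t$, Gronwall's lemma gives $\phi=0$.

In the setting of Theorem 4, integrate along characteristics and use (2.2). On $[0,t_1]$ this gives
$$\sup_{t,x}|\phi|_{\infty,l}\le C(t_1\varepsilon^{-2}+\varepsilon)\sup_{t,x}|\phi|_{\infty,l}.$$
So $\phi=0$ on a short interval, and by iteration for all time.
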